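# A short proof of the affine invariant Minkowski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ divide a convex cone, and let $\Gamma_\tau$ be an affine deformation of $\Gamma$. Ablondi proved that every $\Gamma$-invariant Radon measure on the dual projective domain is the area measure of a unique $\Gamma_\tau$-invariant convex domain with the given asymptotic cone. We give an elementary proof that uses no covolume functional. A touching argument bounds a support function in terms of its area measure. Atomic measures are then realized by lowering a support function along one orbit, and the general case is a limit. We also obtain a Hölder stability estimate with sharp exponent, uniform in $\tau$.

## 1. Introduction

### The theorem

Let $d\ge2$. Let $\mathcal C\subset\mathbb R^{d+1}$ be a nonempty open convex cone whose closure contains no line, and put
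$$\mathcal C^*=\operatorname{int}\{Y: X\cdot Y\le0\text{ for all }X\in\mathcal C\}.$$
A *$\mathcal C$-convex domain* is a nonempty open convex set $K$ with recession cone $\overline{\mathcal C}$.

Let $\Sigma$ be the Cheng–Yau unit affine sphere asymptotic to $\partial\mathcal C$. For a hyperplane direction $y\in\mathbb P(\mathcal C^*)$, let $N(y)$ be the point of $\Sigma$ with tangent direction $y$. Let $F(K,y)$ be the intersection of $\overline K$ with its supporting hyperplane of direction $y$. For a Borel set $b\subset\mathbb P(\mathcal C^*)$ put
$$\mathcal N_\varepsilon(K,b)=\{X+tN(y):\ y\in b,\ X\in F(K,y),\ 0<t<\varepsilon\}.$$
The measure $b\mapsto\operatorname{vol}\mathcal N_\varepsilon(K,b)$ is a polynomial in $\varepsilon$; we reprove this in Lemma 1. As in [1], the *area measure* $A(K)$ is the coefficient of $\varepsilon$.

Let $\Gamma<\mathrm{SL}(d+1,\mathbb R)$ preserve $\mathcal C$ and act properly discontinuously and cocompactly on $\mathbb P(\mathcal C)$. An *affine deformation* $\Gamma_\tau$ is a group of maps $X\mapsto\gamma X+\tau(\gamma)$, $\gamma\in\Gamma$, where $\tau(\alpha\gamma)=\alpha\tau(\gamma)+\tau(\alpha)$.

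**Theorem (Ablondi).** *For every $\Gamma$-invariant Radon measure $\mu$ on $\mathbb P(\mathcal C^*)$, there is exactly one $\Gamma_\tau$-invariant $\mathcal C$-convex domain $K$ with $A(K)=\mu$.*

When $\Gamma$ acts freely, these measures are the lifts of the finite Radon measures on $\mathbb P(\mathcal C^*)/\Gamma$, and the statement is exactly [1, Theorem 7.1]. Our proof does not need freeness.

### Previous results

For the Lorentz cone and $\tau=0$, smooth data were treated by Oliker and Simon [14] and polyhedral data by Fillastre [7]. For the Lorentz cone and arbitrary $\tau$, Barbot, Béguin and Zeghib [3] treated smooth data with $d=2$, and Bonsante and Fillastre [4] treated all measures in all dimensions. Labourie [11] and Nie and Seppi [13] treated constant curvature for general cones with $d=2$.

To my knowledge, the only earlier proof of the full theorem is that of [1]. Like [4], it minimizes a covolume functional. It relies on:

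- the maximal invariant domain and the properness of the action of $\Gamma_\tau$ on it;
- cosmological time and related compactness lemmas, for coercivity;
- Dirichlet–Lee fundamental domains and the concavity of the volume of convex caps, for convexity of the covolume;
- equivariant smoothing of convex domains, for the computation of the derivative of the covolume.

### What is new

The proof below needs none of these ingredients. They are replaced by one a priori estimate (Lemma 3) and a lowering argument (Section 5). The Steiner formula is obtained directly for nonsmooth domains from Fubini's theorem, without studying the convergence of parallel sets.

Our only inputs are the affine sphere, which is needed to state the theorem, and the textbook facts in Section 2. We use no result of [1], [2] or [4], and no existence theorem for a Minkowski or Dirichlet problem with prescribed measure. The stability estimate in Section 6 appears to be new. The results of [1] on the covolume itself and on regularity are not reproved.

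Several ideas are borrowed. Lowering vertices and approximating by Dirac masses is the classical method of Alexandrov and Pogorelov; see [6, §2.4] and [10, §1.6]. Guedj and Tô [9] use a related Perron method on Hessian manifolds. The barriers in Lemma 2 follow [13, 2]. Lemma 4 is a standard property of convex envelopes, a version of which appears in [1]. The uniqueness proof is the classical comparison argument. All of these are proved here in the form needed.

## 2. Notation and standard facts

### Support functions

Choose unimodular coordinates in which
$$\mathcal C^*=\{\rho(y,-1):y\in\Omega,\ \rho>0\},$$
with $\Omega\subset\mathbb R^d$ bounded, open and convex. Identify $\mathbb P(\mathcal C^*)$ with $\Omega$. For $g:\Omega\to\mathbb R$ write
$$\hat g(\rho(y,-1))=\rho\,g(y),\qquad g^*(x)=\sup_{y\in\Omega}\,(x\cdot y-g(y)).$$
The function $g$ is convex if and only if $\hat g$ is. In that case $g^*$ is finite on $\mathbb R^d$, because $g$ has an affine minorant and $\Omega$ is bounded.

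The recession cone of a closed convex set is polar to the domain of its support function, and a closed convex function is determined by its values on the relative interior of its domain [15, §§7, 13, 14]. Hence $\mathcal C$-convex domains $K$ correspond bijectively to convex functions $s:\Omega\to\mathbb R$, by
$$s(y)=\sup_{X\in K}X\cdot(y,-1),\qquad K=\{(x,\lambda):\lambda>s^*(x)\}.$$
Moreover $F(K,y)=\{(x,\,x\cdot y-s(y)):x\in\partial s(y)\}$. We write $A(s)=A(K)$.

### The affine sphere

The sphere $\Sigma$ is a $\Gamma$-invariant radial graph over $\mathbb P(\mathcal C)$. Its support function $\omega\in C^\infty(\Omega)\cap C(\overline\Omega)$ satisfies
$$\omega<0\ \text{ and }\ D^2\omega>0\ \text{ in }\Omega,\qquad \omega=0\ \text{ on }\partial\Omega.$$
The map $N(y)=(\nabla\omega(y),\,y\cdot\nabla\omega(y)-\omega(y))$ is a $\Gamma$-equivariant diffeomorphism $\Omega\to\Sigma$ [5, 8, 12]. Here $\gamma$ acts on $\Omega$ through $Y\mapsto\gamma^{-\top}Y$, and we write $y\mapsto\gamma y$. In particular this action is properly discontinuous and cocompact.

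### Convex functions

We use the following facts [15, §§10, 23, 25], [6, §§2.1–2.2]. Convergence of functions means locally uniform convergence. Convergence of measures means convergence against continuous functions of compact support.

**(F1)** A finite convex function is differentiable almost everywhere. We have $x\in\partial s(y)$ if and only if $s^*(x)=x\cdot y-s(y)$, and then $y\in\partial s^*(x)$. A locally uniformly bounded sequence of convex functions has a convergent subsequence.

**(F2)** For convex $s$, the formula $\mathrm{MA}(s)(b)=\operatorname{vol}_d(\partial s(b))$ defines a Radon measure. It equals $\det D^2s\,dy$ when $s$ is smooth. If $s_k\to s$, then $\mathrm{MA}(s_k)\to\mathrm{MA}(s)$.

**(F3)** Inequalities between Radon measures pass to the limit. If $\mu_k\to\mu$, then $\limsup\mu_k(E)\le\mu(E)$ for compact $E$.

For convex $s,v$ and $t\ge0$, it follows that
$$\mathrm{MA}(s+tv)=\mathrm{MA}(s)+tM_1+\dots+t^{d-1}M_{d-1}+t^d\,\mathrm{MA}(v),\tag{1}$$
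with Radon measures $M_j\ge0$. Indeed, for smooth functions this is the expansion of $\det(B+tB')$ for positive semidefinite matrices. The coefficients are fixed linear combinations of the values at $t=0,\dots,d$, so local mollification and (F2) give the general case.

## 3. The area measure

**Lemma 1.** *If $K$ has support function $s$, then*
$$\operatorname{vol}\mathcal N_\varepsilon(K,b)=\int_0^\varepsilon\!\!\int_b|\omega|\;d\mathrm{MA}(s+t\omega)\,dt.\tag{2}$$
*By (1), this measure is a polynomial in $\varepsilon$, and $A(s)=|\omega|\,\mathrm{MA}(s)$.*

*Proof.* Put $s_t=s+t\omega$ and
$$f(x,t)=s_t^*(x)=\sup_{y\in\Omega}\big(x\cdot y-s(y)+t|\omega(y)|\big).$$
The function $f$ is finite and convex, hence locally Lipschitz. Since $\partial s_t(y)=\partial s(y)+t\nabla\omega(y)$ for $t>0$, the formulas for $F(K,y)$ and $N(y)$ give
$$\mathcal N_\varepsilon(K,b)=\{(x,f(x,t)):\ 0<t<\varepsilon,\ x\in\partial s_t(b)\}.$$

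Consider the $\sigma$-compact set $G$ of triples $(x,t,y)$ with $t>0$ and $x\in\partial s_t(y)$. On $G$, the pair $(x,t)$ determines $y=y(x,t)$, because $s_t$ is strictly convex. The supremum defining $f(x,t)$ is attained at this $y$, so
$$f(x,t')\ge f(x,t)+(t'-t)|\omega(y)|\qquad\text{for all }t'.$$
Thus, on $G$, the point $(x,f(x,t))$ determines $t$, and $\partial_tf=|\omega(y)|$ wherever this derivative exists. A continuous injection defined on a $\sigma$-compact set maps Borel sets to Borel sets, so the sets and functions just described are Borel.

The vertical slice of $\mathcal N_\varepsilon(K,b)$ over $x$ is the injective image under $f(x,\cdot)$ of $\{t\in(0,\varepsilon):x\in\partial s_t(b)\}$. Its length is the integral of $\partial_tf$ over that set. Fubini's theorem gives
$$\operatorname{vol}\mathcal N_\varepsilon(K,b)=\int_0^\varepsilon\!\!\int_{\partial s_t(b)}|\omega(y(x,t))|\,dx\,dt.$$
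This is (2), since $\mathrm{MA}(s_t)$ is the image of Lebesgue measure under $y(\cdot,t)$. ∎

## 4. Equivariant convex functions

Call $g:\Omega\to\mathbb R$ *equivariant* if
$$\hat g(Y)=\hat g(\gamma^\top Y)+\tau(\gamma)\cdot Y\qquad(\gamma\in\Gamma,\ Y\in\mathcal C^*).\tag{3}$$
Let $\mathcal S$ be the set of convex equivariant functions. These are exactly the support functions of the $\Gamma_\tau$-invariant $\mathcal C$-convex domains. For $s\in\mathcal S$ the measure $A(s)$ is $\Gamma$-invariant, because $X\mapsto\gamma X+\tau(\gamma)$ preserves volume and maps $\mathcal N_\varepsilon(K,b)$ onto $\mathcal N_\varepsilon(K,\gamma b)$.

Fix the following data, which do not depend on $\tau$:

- a compact convex set $Q\subset\Omega$ with $\Gamma\cdot\operatorname{int}Q=\Omega$;
- a radius $r>0$ such that $Q'=Q+\overline B(0,r)$ lies in $\Omega$;
- a function $0\le\chi\in C_c^\infty(\Omega)$ with $\sum_\gamma\chi(\gamma^{-1}y)=1$.

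To obtain $\chi$, divide a bump function that is positive on $Q$ by the sum of its translates.

The function $\hat\omega$ is $\Gamma$-invariant. So, given one equivariant function $g$, the others are exactly the functions $g+u\omega$ with $u$ invariant. This has the following consequence.

> $(\ast)$ If $g,g'$ are continuous and equivariant, then $(g-g')/|\omega|$ attains its maximum and minimum in $Q$. In particular $g-g'\to0$ at $\partial\Omega$.

**Lemma 2 (barriers).** *The set $\mathcal S$ is nonempty, and there is a smooth equivariant function $\sigma$ such that $s<\sigma$ for all $s\in\mathcal S$.*

*Proof.* The locally finite sum $g(y)=\sum_\gamma\chi(\gamma^{-1}y)\,\tau(\gamma)\cdot(y,-1)$ is smooth. It is equivariant, since for $Y=(y,-1)$ and $\alpha\in\Gamma$,
$$\hat g(\alpha^\top Y)+\tau(\alpha)\cdot Y=\sum_\gamma\chi\big((\alpha\gamma)^{-1}y\big)\big(\alpha\tau(\gamma)+\tau(\alpha)\big)\cdot Y=\hat g(Y).$$
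Since $D^2\omega>0$, for large $a$ the function $g+a\omega$ is convex on $Q$ and $g-a\omega$ is concave on $Q$. By (3), the same holds on every translate of $Q$, and therefore on $\Omega$. Thus $g+a\omega\in\mathcal S$.

For $s\in\mathcal S$, the convex function $s-(g-a\omega)$ tends to $0$ at $\partial\Omega$ by $(\ast)$, so it is nonpositive. Take $\sigma=g-(a+1)\omega$. ∎

The next lemma is the key estimate. It says that a support function can lie far below another one only if its area measure is large.

**Lemma 3 (a priori estimate).** *There is a constant $L$, independent of $\tau$, such that*
$$s'-s\le L\,\big(A(s)(Q')\big)^{1/d}\,|\omega|\qquad\text{for all }s,s'\in\mathcal S.\tag{4}$$
*Consequently, if $s_k\in\mathcal S$ and $A(s_k)(Q')$ is bounded, then along a subsequence $s_k\to s\in\mathcal S$ and $A(s_k)\to A(s)$.*

*Proof.* By $(\ast)$, the maximum $T$ of $(s'-s)/|\omega|$ is attained at some $p\in Q$. We may assume $T>0$. Then $s\ge s'+T\omega$, with equality at $p$.

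Choose $\kappa>0$ with $D^2\omega\ge2\kappa I$ on $Q'$, and choose $\xi\in\partial s'(p)+T\nabla\omega(p)$. Then
$$s(y)\ge s(p)+\xi\cdot(y-p)+\kappa Tr^2\qquad\text{for }|y-p|=r.$$
If $|x-\xi|<\kappa Tr$, the convex function $s(y)-x\cdot y$ is larger on this sphere than at $p$. It therefore has a minimum inside the sphere, and $x\in\partial s(Q')$. By Lemma 1,
$$A(s)(Q')\ge\min_{Q'}|\omega|\cdot\operatorname{vol}_d(B(0,1))\,(\kappa Tr)^d.$$
This proves (4).

For the last assertion, (4) with a fixed $s'$ bounds the $s_k$ from below, and $\sigma$ bounds them from above. Apply (F1) and (F2), noting that (3) passes to the limit. ∎

**Lemma 4 (envelopes).** *Let $g:\Omega\to\mathbb R$ be lower semicontinuous, equivariant, and bounded below by a member of $\mathcal S$. Then its greatest convex minorant $Pg$ belongs to $\mathcal S$, and $A(Pg)$ vanishes on $\{Pg<g\}$.*

*Proof.* The right side of (3) defines an action of $\Gamma$ on functions that preserves order and convexity. This action fixes $g$, so it fixes $Pg$.

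The functions $g$ and $Pg$ have the same affine minorants, so $g^*=(Pg)^*$. Let $x\in\partial(Pg)(y)$, and suppose that $g^*$ is differentiable at $x$. Then $\partial g^*(x)=\{y\}$. Choose $y_k\in\Omega$ with $x\cdot y_k-g(y_k)\to g^*(x)$. For all $x'$,
$$g^*(x')\ge x\cdot y_k-g(y_k)+(x'-x)\cdot y_k.$$
Hence every limit point of the bounded sequence $(y_k)$ lies in $\partial g^*(x)$, so $y_k\to y$. Lower semicontinuity gives
$$g(y)\le x\cdot y-g^*(x)=Pg(y).$$
Thus $\partial(Pg)(\{Pg<g\})$ consists of points where $g^*$ is not differentiable. It is a null set by (F1). ∎

## 5. Proof of the theorem

We must show that exactly one $s\in\mathcal S$ satisfies $A(s)=\mu$.

### Step 1. Existence for finitely many orbits

Suppose that $\mu$ is supported on $\Gamma p_1\cup\dots\cup\Gamma p_n$. Put
$$\mathcal Z=\{s\in\mathcal S:A(s)\le\mu\}.$$
By Lemmas 2 and 4, $P\sigma$ belongs to $\mathcal S$ and $P\sigma<\sigma$ everywhere. Hence $A(P\sigma)=0$, and $\mathcal Z$ is nonempty. By Lemma 3 and (F3), $\mathcal Z$ is sequentially compact. Choose $s\in\mathcal Z$ minimizing $\sum_is(p_i)$.

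Suppose that $A(s)\ne\mu$. Both measures are invariant, so $A(s)(\{p\})<\mu(\{p\})$ for some $p=p_i$. Lower $s$ along the orbit of $p$ by setting
$$s_\delta=P\big(s+\delta\,\mathbf 1_{\Gamma p}\,\omega\big),\qquad\delta>0.$$
The function in parentheses is equivariant and lies above $s+\delta\omega\in\mathcal S$. It is lower semicontinuous because $\Gamma p$ is closed in $\Omega$ and $\omega<0$. So Lemma 4 applies, and
$$s_\delta\in\mathcal S,\qquad s+\delta\omega\le s_\delta\le s,\qquad s_\delta(p)<s(p).$$
We check that $A(s_\delta)\le\mu$ for small $\delta$.

*Off the orbit.* By Lemma 4, the restriction of $A(s_\delta)$ to $\Omega\setminus\Gamma p$ is concentrated on $\{s_\delta=s\}$. At any point $y$ of this set, $\partial s_\delta(y)\subset\partial s(y)$, because $s_\delta\le s$. Hence $A(s_\delta)\le A(s)\le\mu$ on $\Omega\setminus\Gamma p$.

*On the orbit.* Since $s_\delta\to s$ as $\delta\to0$, (F2) and (F3) give
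$$\limsup_{\delta\to0}A(s_\delta)(\{p\})\le A(s)(\{p\})<\mu(\{p\}).$$
By invariance, $A(s_\delta)\le\mu$ on $\Gamma p$ for small $\delta$.

For such $\delta$ we have $s_\delta\in\mathcal Z$ and $\sum_is_\delta(p_i)<\sum_is(p_i)$, a contradiction. Therefore $A(s)=\mu$.

### Step 2. Existence in general

Invariance of $\mu$ gives $\mu=\sum_\gamma\gamma_*(\chi\mu)$. Choose finitely supported measures $\nu_k\ge0$ on the compact set $\operatorname{supp}\chi$ with $\nu_k\to\chi\mu$, and put $\mu_k=\sum_\gamma\gamma_*\nu_k$. A compact subset of $\Omega$ meets only finitely many translates of $\operatorname{supp}\chi$. Hence the $\mu_k$ are invariant Radon measures and $\mu_k\to\mu$.

Step 1 gives $s_k\in\mathcal S$ with $A(s_k)=\mu_k$. The numbers $\mu_k(Q')$ are bounded by (F3). By Lemma 3, a subsequence converges to some $s\in\mathcal S$ with $A(s)=\mu$.

### Step 3. Uniqueness

It suffices to prove that, for $s,s'\in\mathcal S$,
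$$A(s)\le A(s')\quad\Longrightarrow\quad s\ge s'.\tag{5}$$
Suppose that $A(s)\le A(s')$, but $s<s'$ somewhere. Put $w=s'+\delta\omega-\delta$. For small $\delta>0$ the open set $U=\{s<w\}$ is nonempty. It is relatively compact in $\Omega$, because $w-s\to-\delta$ at $\partial\Omega$ by $(\ast)$.

Let $y\in U$ and $x\in\partial w(y)$. For $z\in\Omega\setminus U$,
$$s(z)-x\cdot z\ \ge\ w(z)-x\cdot z\ \ge\ w(y)-x\cdot y\ >\ s(y)-x\cdot y.$$
So $z\mapsto s(z)-x\cdot z$ attains its minimum over $\Omega$ in $U$. This shows that $\partial w(U)\subset\partial s(U)$. By (1),
$$\mathrm{MA}(s)(U)\ge\mathrm{MA}(w)(U)\ge\mathrm{MA}(s')(U)+\delta^d\,\mathrm{MA}(\omega)(U).$$
All terms are finite and the last is positive. This contradicts $\mathrm{MA}(s)\le\mathrm{MA}(s')$, and the theorem is proved. ∎

## 6. Two consequences

By (5), the invariant domain with zero area measure contains all the others. This recovers the existence of the maximal invariant domain, due to Nie and Seppi [13] and to Choi (see [1, §5]).

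The second consequence is quantitative. The Hausdorff distance used in [1] is
$$d_H(K,K')=\max_\Omega\frac{|s-s'|}{|\omega|}.$$

**Corollary.** *For any two $\Gamma_\tau$-invariant $\mathcal C$-convex domains,*
$$d_H(K,K')\le L\,\big(|A(K)-A(K')|(Q')\big)^{1/d},$$
*where $L$ and $Q'$ do not depend on $\tau$. The exponent $1/d$ is sharp.*

*Proof.* Let $\nu=|A(s)-A(s')|$ be the total variation measure, which is invariant. The theorem with $\tau=0$ gives a convex function $v$ with $\hat v$ invariant and $A(v)=\nu$. Apply (4), again with $\tau=0$, to $v$ and the zero function. This gives $-v\le L\,\nu(Q')^{1/d}|\omega|$.

Now $s'+v\in\mathcal S$, and (1) gives $A(s'+v)\ge A(s')+\nu\ge A(s)$. By (5), $s'-s\le-v$. Exchanging $s$ and $s'$ proves the estimate.

For sharpness take $\tau=0$, $s=t\omega$ and $s'=0$. Then $d_H=t$ and $\nu=t^dA(\omega)$. ∎

The set $Q'$ meets each orbit in a bounded number of points. So, for a free action, the solution is $1/d$-Hölder as a function of the measure on $\mathbb P(\mathcal C^*)/\Gamma$ in total variation, uniformly in $\tau$. For a stability theorem for convex sets in cones without a group action, see Schneider [16].
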